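\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Sy}{\textnormal{Sym}}
\newcommand{\Alt}{\textnormal{Alt}}
\newcommand{\su}{\textnormal{sup}}

\title[Conjugacy growth for arbitrary generating sets]
{Conjugacy growth of finitary permutation groups for arbitrary generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F69, 20B07, 05A17}
\keywords{Conjugacy growth series, finitary permutation group, partition function,
partition-complete graph}

\begin{document}

\begin{abstract}
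Bacher and de la Harpe proved that the conjugacy growth series of an infinite
finitary symmetric group, for a partition-complete set of transpositions,
is the generating series of the partition function $p(n)$.
We compute the series for every generating set of transpositions.
Its coefficients are either equal to $p(n)$,
or asymptotic to $d(d+1)\pi^2p(n)/6n$ for an integer $d \ge 1$
read from the transposition graph.
\par
We then drop all restrictions on the group and on the generators.
For every infinite group of finitary permutations,
and every generating set for which the series is defined,
the number of conjugacy classes of length at most $n$ lies between
$e^{a\sqrt n}$ and $e^{A \sqrt n}$ for some constants $a, A > 0$,
and the unit circle is a natural boundary of the series.
An example shows that $a$ and $A$ cannot in general be chosen arbitrarily close to each other.
\end{abstract}

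\maketitle

\section{\textbf{Conjugacy growth series for arbitrary generating sets}}
\label{sec:results}

Consider a group $G$ with a generating set $S$, possibly infinite.
The \textbf{word length} $\ell_{G,S}(g)$ of $g \in G$ is the least number of factors
needed to write $g$ as a product of elements of $S \cup S^{-1}$.
Its minimum on the conjugacy class of $g$ is the \textbf{conjugacy length} $\kappa_{G,S}(g)$.
For $n \in \N = \{0,1,2,\dots\}$, let $\gamma_{G,S}(n)$ count the conjugacy classes of length $n$.
As in \cite{BaHa}, we impose the condition
\begin{equation}
\tag{Fin}\label{Fin}
\gamma_{G,S}(n) < \infty \quad \text{for every } n \in \N ,
\end{equation}
which is exactly what is needed to define the \textbf{conjugacy growth series}
and the \textbf{conjugacy growth function}
$$
C_{G,S}(q) \, = \, \sum_{n \ge 0} \gamma_{G,S}(n) q^n ,
\qquad
\beta_{G,S}(n) \, = \, \gamma_{G,S}(0) + \cdots + \gamma_{G,S}(n) .
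$$
Subscripts are omitted when no confusion is possible.

The \textbf{support} $\su(g)$ of a permutation $g$ is the set of points that it moves.
The permutations of a set $X$ with finite support form the
\textbf{finitary symmetric group} $\Sy(X)$, and the even ones form $\Alt(X)$.
Permutations are composed from right to left,
and they are \textbf{disjoint} when their supports are.
Fixed points do not count as cycles.
We write $k(g)$ for the number of cycles of $g \in \Sy(X)$, and
$$
L(g) \, = \, \vert \su(g) \vert - k(g)
$$
for its word length with respect to the set of all transpositions.
With $p(n)$ the partition function, set
$$
P(q) = \sum_{n \ge 0} p(n) q^n = \prod_{j \ge 1} \frac{1}{1-q^j},
\qquad
(q)_r = \prod_{j=1}^r (1-q^j),
\qquad
c_0 = \pi \sqrt{2/3} ,
$$
so that $\log p(n) \sim c_0 \sqrt n$ (see Appendix \ref{app:partitions}).

\medskip

Bacher and de la Harpe proved that $C_{\Sy(X),S}(q) = P(q)$
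when $X$ is infinite and $S$ is a partition-complete set of transpositions
\cite[Propositions 1 and 8]{BaHa}; the definition is recalled below.
In particular the conjugacy growth is then intermediate.
They also computed the series for the star transpositions,
and for particular generating sets of $\Alt(X)$ and of wreath products
\cite[Propositions 9 to 11]{BaHa}.
Cotron, Dicks and Fleming \cite{CDF} proved the congruences conjectured in \cite{BaHa},
obtained asymptotics for these series, and introduced the rate
$$
\widetilde H_{G,S} \, = \, \limsup_{n \to \infty} \frac{\log \gamma_{G,S}(n)}{\sqrt n} .
$$
Further wreath products are treated by Locus \cite{Locu} and Wagner \cite{Wagn}.
Diameters of finite symmetric and alternating groups, for generating sets that are
unions of conjugacy classes, have recently been studied by Smolensky \cite{Smol}.

In all these works the generating sets are of a special form.
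This matters, because word lengths for two infinite generating sets need not be comparable.
Our first result shows that the type of growth is nevertheless always the same.

\begin{thm}
\label{thm:general}
Let $X$ be a set, $G$ an infinite subgroup of $\Sy(X)$,
and $S$ a generating set of $G$ satisfying \emph{(\ref{Fin})}.
There are constants $a, A > 0$ and an integer $K \ge 1$ such that, for all large $n$,
\begin{enumerate}[label=(\roman*),itemsep=.4em]
\item
$e^{a \sqrt n} \, \le \, \beta_{G,S}(n) \, \le \, e^{A \sqrt n}$;
\item
$\gamma_{G,S}(n) + \gamma_{G,S}(n+1) + \cdots + \gamma_{G,S}(n+K-1) \, \ge \, e^{a \sqrt n}$.
\end{enumerate}
One can take $K=1$ if $S$ contains infinitely many pairwise disjoint elements.
Moreover:
\begin{enumerate}[label=(\roman*),start=3]
\item
$0 < \widetilde H_{G,S} < \infty$, the series $C_{G,S}(q)$ has radius of convergence $1$,
and the unit circle is its natural boundary. In particular the series is transcendental.
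\end{enumerate}
\end{thm}

The theorem applies to $\Sy(X)$ and $\Alt(X)$ for $X$ infinite.
It applies also to their permutational wreath products with a finite group $F$,
which act on $F \times X$ by finitary permutations.
For these groups, (\ref{Fin}) says only that the supports of the generators have bounded size.

The lower bounds come from the next proposition.
Whatever the generators, it provides arbitrarily long chains of short words
that act like consecutive $3$-cycles, on several copies of a segment at once.

\begin{prop}
\label{prop:chain}
Let $S$ be a set of permutations of $X$ with supports of bounded size.
Assume that the group $G$ generated by $S$ has an infinite orbit.
Then there are integers $m, K \ge 1$ with the following property.
For every $N \ge 1$, there are distinct points $x_{r,j} \in X$,
with $1 \le r \le m$ and $0 \le j \le 2N$, such that the permutations
$$
c_i \, = \, \prod_{r=1}^m (x_{r,2i-2},\, x_{r,2i-1},\, x_{r,2i})
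\qquad (1 \le i \le N)
$$
belong to $G$ and satisfy $\ell_{G,S}(c_i) \le K$.
\end{prop}

For transpositions, the series can be computed exactly.
A set $S$ of transpositions of $X$ is the edge set of a graph $\Gamma(S)$ with vertex set $X$,
the \textbf{transposition graph}. This graph is connected precisely when $S$ generates $\Sy(X)$.

\begin{defn}
A family of cycles, of lengths $\ell_1, \dots, \ell_r$, \textbf{fits} in a graph $\Gamma$
if $\Gamma$ contains $r$ vertex-disjoint trees with respectively $\ell_1, \dots, \ell_r$ vertices.
For a finitary permutation $g$, let $\nu_\Gamma(g)$ be the largest size
of a family of cycles of $g$ that fits in $\Gamma$.
A generating set $S$ of transpositions of $X$ is \textbf{partition-complete} \cite{BaHa}
if $\nu_{\Gamma(S)}(g) = k(g)$ for all $g \in \Sy(X)$.

A \textbf{hub} of $\Gamma$ is a vertex of infinite degree.
We denote by $\Gamma^\circ$ the graph obtained by deleting the hubs.
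\end{defn}

\begin{lem}
\label{lem:length}
Let $X$ be an infinite set and $S$ a set of transpositions generating $\Sy(X)$.
For every $g \in \Sy(X)$,
$$
\kappa_{\Sy(X),S}(g) \, = \, L(g) + 2\big( k(g) - \nu_{\Gamma(S)}(g) \big) .
$$
\end{lem}

\begin{thm}
\label{thm:transp}
Let $X$ be an infinite set and $S$ a set of transpositions generating $\Sy(X)$.
Let $\eta$ be the number of hubs of $\Gamma = \Gamma(S)$.
\begin{enumerate}[label=(\roman*),itemsep=.4em]
\item
If $\eta$ is infinite, or if there is no finite bound on the sizes of the components of $\Gamma^\circ$,
then $S$ is partition-complete and $C_{\Sy(X),S}(q) = P(q)$.
\item
Otherwise, let $d \ge 1$ be the largest integer such that infinitely many components
of $\Gamma^\circ$ have $d$ vertices. Then
$$
C_{\Sy(X),S}(q) \, = \, q^{-2\eta} (1-q^d)(1-q^{d+1}) \, W(q) \, P(q) \, + \, R(q) ,
$$
where $W \in \Z[q]$ satisfies $W(1) = 1$, and $R$ is a rational function
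whose non-zero poles are roots of unity.
Both are given explicitly in Subsection \ref{sub:series}. Moreover
$$
\gamma_{\Sy(X),S}(n) \, \sim \, \frac{\pi^2 \, d(d+1)}{6n} \, p(n)
\qquad (n \to \infty) .
$$
\end{enumerate}
In both cases $\widetilde H_{\Sy(X),S} = c_0$.
\end{thm}

This gives a converse to the result of Bacher and de la Harpe.
It also gives, for infinite graphs, the simple criterion for partition-completeness
whose existence is left open in \cite[Example 6]{BaHa}.

\begin{cor}
\label{cor:criterion}
For $X$ and $S$ as in Theorem \ref{thm:transp}, the following are equivalent:
\begin{enumerate}[label=(\alph*),noitemsep]
\item $C_{\Sy(X),S}(q) = P(q)$;
\item $S$ is partition-complete;
\item there is no finite set of vertices of $\Gamma(S)$
whose deletion leaves components of bounded finite size.
\end{enumerate}
\end{cor}

We do not treat finite graphs.
For them, partition-completeness coincides with the property of being
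\emph{arbitrarily vertex decomposable}, which has its own literature \cite{BBP, BaFo}.

\begin{exe}
Let $\Gamma(S)$ consist of one hub, joined by an edge to each of infinitely many
disjoint trees with $d$ vertices. Then
$$
C_{\Sy(X),S}(q) \, = \, q^{-2}(1-q^d)(1-q^{d+1}) P(q) + \frac{1-q^{-2}}{(q)_{d-1}} .
$$
For $d=1$ these are the star transpositions, and we find
$$
\gamma(n) \, = \, p(n+2) - p(n+1) - p(n) + p(n-1) \qquad (n \ge 1).
$$
For instance $\gamma(10) = 9$ and $\gamma(24) = 158$, in agreement with \cite[Proposition 9]{BaHa}.
For $d=2$ the series begins with $1 + q + 2q^2 + 3q^3 + 4q^4 + 5q^5 + 7q^6$.
\end{exe}

Nothing as precise as Theorem \ref{thm:transp} holds for general generating sets,
even if the generators move at most four points.

\begin{prop}
\label{prop:osc}
For $X$ countably infinite, $\Sy(X)$ has a generating set $S$,
consisting of one transposition and of products of two disjoint transpositions, such that
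\begin{enumerate}[label=(\roman*),itemsep=.4em]
\item
$\displaystyle \liminf_{n \to \infty} \frac{\log \beta(n)}{\sqrt n} = c_0$
\ and \
$\displaystyle \limsup_{n \to \infty} \frac{\log \beta(n)}{\sqrt n} > c_0 + 0.03$;
\item
$\kappa(g) \ge \frac{1}{100} \vert \su(g) \vert^{3/2}$ for the elements $g$ of infinitely many conjugacy classes.
\end{enumerate}
\end{prop}

By (i), two constants are needed in Theorem \ref{thm:general},
and the upper limit defining $\widetilde H_{G,S}$ need not be a limit.
By (ii), Theorem \ref{thm:general} cannot be deduced from the case of transpositions
by comparing conjugacy lengths.

\begin{rem}
The constant $A$ must depend on $S$.
Indeed, for $X$ infinite and $S = \{ g \in \Sy(X) \mid L(g) \le t \}$,
we have $\kappa(g) = \lceil L(g)/t \rceil$ and $\widetilde H = c_0 \sqrt t$.
Our proof gives no explicit value for $a$, and we do not know whether $a$
can be chosen independently of $S$.
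In particular, we leave open whether $\widetilde H_{\Sy(X),S} \ge c_0$ for every $S$.
\end{rem}

\subsection*{Overview}
Section \ref{sec:transp} deals with transpositions.
In Section \ref{sec:bundles}, we describe the groups generated by permutations
with supports of bounded size.
Section \ref{sec:general} contains the proofs of Proposition \ref{prop:chain}
and Theorem \ref{thm:general}; the main step is to pass to a limit of the generating set
in which as many points as possible are forced to move together.
The example of Proposition \ref{prop:osc} is built in Section \ref{sec:osc}.
Three classical lemmas on permutations are recalled in Appendix \ref{app:lemmas},
and facts on partitions in Appendix \ref{app:partitions}.

\section{\textbf{Proof of Lemma \ref{lem:length}, Theorem \ref{thm:transp} and Corollary \ref{cor:criterion}}}
\label{sec:transp}

Throughout this section $\Gamma = \Gamma(S)$ is infinite and connected.
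We use K\"onig's lemma: an infinite connected graph contains an infinite path or a hub.

\subsection{Proof of Lemma \ref{lem:length}}
Write $k = k(g)$ and $\nu = \nu_\Gamma(g)$.

\emph{Lower bound.}
Let $t_1 \cdots t_M$ be a word in $S$ whose value is conjugate to $g$.
We may assume that its value is $g$.
Let $V_1, \dots, V_s$ be the vertex sets of the components of the finite graph
formed by the edges $t_1, \dots, t_M$. They are invariant under $g$.
Suppose that $g$ has $o_i$ orbits on $V_i$, of which $k_i$ are not fixed points.
Let $s'$ be the number of indices with $k_i \ge 1$.
Lemma \ref{lem:hurwitz}, applied to each component, gives
$$
M \, \ge \, \sum_{i=1}^s (\vert V_i \vert - o_i) + 2 \sum_{i=1}^s (o_i - 1)
\, \ge \, L(g) + 2 \sum_{k_i \ge 1} (k_i - 1) \, = \, L(g) + 2(k - s') .
$$
In each $V_i$ with $k_i \ge 1$, choose one cycle of $g$.
Since $V_i$ is connected in $\Gamma$, it contains trees of all sizes up to $\vert V_i \vert$.
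The $s'$ chosen cycles therefore fit in $\Gamma$, and $s' \le \nu$.

\emph{Upper bound.}
Choose disjoint trees in $\Gamma$ for a family of $\nu$ cycles of $g$ that fits.
The product, in any order, of the $\ell-1$ edges of a tree with $\ell$ vertices is an $\ell$-cycle
(\cite{Dene}; see also \cite[Lemma 3]{BaHa}). This settles the case $\nu = k$.

If $\nu < k$, then $\Gamma$ has no infinite path, so it has a hub $z$.
For each remaining cycle, of length $\ell$, take neighbours $x_1, \dots, x_\ell$ of $z$ not used so far.
The familiar identity for star transpositions
$$
(z,x_1)(z,x_\ell)(z,x_{\ell-1}) \cdots (z,x_2)(z,x_1) \, = \, (x_1, \dots, x_\ell)
$$
produces an $\ell$-cycle with $(\ell-1)+2$ generators.
This cycle fixes $z$, so it does not matter whether $z$ belongs to one of the trees.
The product of all these disjoint cycles is conjugate to $g$,
and has word length at most $L(g) + 2(k-\nu)$. \qed

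\subsection{Proof of Theorem \ref{thm:transp}}
\label{sub:series}
We first observe that
\begin{equation}
\label{eq:nu}
\nu_\Gamma(g) \, = \, \min \big( k(g), \ \eta + \nu_{\Gamma^\circ}(g) \big) .
\end{equation}
Indeed, in a family of disjoint trees, at most $\eta$ contain a hub.
Conversely, given finitely many disjoint finite trees in $\Gamma^\circ$ and finitely many hubs,
we can add disjoint stars of any prescribed finite sizes centred at these hubs.

\medskip

(i) Suppose that the components of $\Gamma^\circ$ have no finite bound on their sizes.
As $\Gamma^\circ$ is locally finite, it contains an infinite path or arbitrarily large finite components,
so every family of cycles fits in $\Gamma^\circ$.
In this case, and also when $\eta$ is infinite, (\ref{eq:nu}) shows that $S$ is partition-complete.
Then $\kappa = L$ by Lemma \ref{lem:length}.
Subtracting $1$ from each cycle length identifies the classes with $L(g) = n$
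with the partitions of $n$, so that $C(q) = P(q)$.

\medskip

(ii) Now $\eta$ is finite and the components of $\Gamma^\circ$ have a largest size $D$.
There are infinitely many components, so that $d$ is well defined and $1 \le d \le D$.
The components with more than $d$ vertices have a finite total number $N$ of vertices.

Call a cycle of length $\ell$ \emph{short} if $\ell \le d$, \emph{medium} if $d < \ell \le D$,
and \emph{long} if $\ell > D$.
Any number of short cycles fit in the components of size $d$, which are too small for other cycles.
No long cycle fits in $\Gamma^\circ$.
Describe the medium cycles of $g$ by their multiplicities $u = (u_{d+1}, \dots, u_D) \in \N^{D-d}$.
Let $\mu(u)$ be the largest number of them that fit together in $\Gamma^\circ$, and set
$$
\vert u \vert = \sum_\ell u_\ell , \qquad \Vert u \Vert = \sum_\ell (\ell-1) u_\ell .
$$
We have $\mu(u) \le \min(N, \vert u \vert)$,
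and $\mu(u)$ does not change if each $u_\ell$ is replaced by $\min(u_\ell, N)$.
If $g$ has $r$ long cycles, Lemma \ref{lem:length} and (\ref{eq:nu}) give
$$
\kappa(g) \, = \, L(g) + 2 \max\big(0, \delta(r,u)\big) ,
\qquad \text{where } \ \delta(r,u) = r + \vert u \vert - \mu(u) - \eta .
$$

Count classes with the weight $q^{L(g)}$.
The short cycles contribute a factor $1/(q)_{d-1}$,
and $r$ long cycles a factor $q^{Dr}/(q)_r$, by (\ref{Euler}). Hence
$$
C(q) \, = \, \frac{1}{(q)_{d-1}} \sum_{u} \sum_{r \ge 0}
\frac{q^{\Vert u \Vert + Dr + 2\max(0, \delta(r,u))}}{(q)_r} .
$$
Only finitely many pairs $(r,u)$ have $\delta(r,u) < 0$, since $\mu$ is bounded.
Therefore
$$
R(q) \, := \, \frac{1}{(q)_{d-1}} \sum_{\delta(r,u) < 0}
\frac{q^{\Vert u \Vert + Dr} \big( 1 - q^{2\delta(r,u)} \big)}{(q)_r}
$$
is a rational function whose non-zero poles are roots of unity, and
\begin{equation}
\label{eq:CminusR}
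C(q) - R(q) \, = \, \frac{q^{-2\eta}}{(q)_{d-1}}
\Big( \sum_u q^{\Vert u \Vert + 2\vert u \vert - 2\mu(u)} \Big)
\Big( \sum_{r \ge 0} \frac{q^{(D+2)r}}{(q)_r} \Big) .
\end{equation}
By (\ref{Euler}), the last sum is $(q)_{D+1} P(q)$.
In the first sum, group the terms according to $v = (\min(u_\ell,N))_\ell$.
This sum is then seen to be $W(q) \big/ \prod_{\ell=d+1}^{D} (1-q^{\ell+1})$, where
$$
W(q) \, := \sum_{v \in \{0, \dots, N\}^{D-d}} q^{\Vert v \Vert + 2\vert v \vert - 2\mu(v)}
\prod_{\ell \,:\, v_\ell < N} (1 - q^{\ell+1}) \ \in \ \Z[q] .
$$
(If $D = d$, then $W = 1$.)
At $q=1$ only the term $v = (N, \dots, N)$ survives, so $W(1) = 1$. Since
$$
(q)_{D+1} \, = \, (q)_{d-1} \, (1-q^d)(1-q^{d+1}) \prod_{\ell=d+1}^{D} (1-q^{\ell+1}) ,
$$
the formula for $C(q)$ follows from (\ref{eq:CminusR}).

This formula can be written $C(q) = V(q)(1-q)^2P(q) + R(q)$,
with $V$ a Laurent polynomial such that $V(1) = d(d+1)$.
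The coefficients of $R$ grow at most polynomially.
By (\ref{Diff}), for each fixed $j \in \Z$, the coefficient of $q^{n-j}$ in $(1-q)^2P(q)$
is asymptotic to $\pi^2 p(n)/6n$.
The asymptotic formula for $\gamma(n)$ follows, and so does the value of $\widetilde H$. \qed

\subsection{Proof of Corollary \ref{cor:criterion}}
Suppose that deleting $f$ vertices leaves components with at most $D$ vertices.
Then $f+1$ cycles of length $D+1$ do not fit. Thus (b) implies (c).
If (c) holds, we are in Case (i) of Theorem \ref{thm:transp}, which gives (a).
If (a) holds, the asymptotic formula excludes Case (ii), so we are in Case (i), which gives (b). \qed

\section{\textbf{Groups generated by permutations with bounded supports}}
\label{sec:bundles}

In this section, $G$ is generated by a set of permutations of $X$,
each moving at most $b$ points.
We denote by $X_\infty$ the union of the infinite orbits of $G$,
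and by $G_x$ the stabilizer of $x$.
The arguments belong to the classical theory of finitary groups,
developed by Wielandt, P.~M.~Neumann and others \cite{Neum76, DiMo}.
We give proofs, because we need statements that allow $G$ to be intransitive.

For $x,y \in X_\infty$, write $x \sim y$ if the orbit $G_x y$ is finite.

\begin{lem}
\label{lem:bundles}
The relation $\sim$ is a $G$-invariant equivalence relation on $X_\infty$.
Each class has at most $b/2$ points.
\end{lem}

\begin{proof}
Invariance and reflexivity are clear.
If $x \sim y$ and $y \sim z$, then $G_x \cap G_y$ has finite index in $G_x$
and has a finite orbit on $z$, so $x \sim z$.

For symmetry, suppose that $\vert G_x y \vert = t$ is finite and that $G_y x$ is infinite.
Let $\mathcal O$ be the orbit of the pair $(x,y)$.
Each $x' \in Gx$ is the first coordinate of exactly $t$ pairs of $\mathcal O$.
Choose $g_0, \dots, g_t \in G$ such that the points $g_i y$ are distinct,
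and choose $x' \in G_y x$ outside the supports of all the $g_i$.
Then $(x',y) \in \mathcal O$, hence $(x', g_i y) \in \mathcal O$ for all $i$. This is a contradiction.

Let $B$ be the class of $x$. We claim that $B$ is not $G$-invariant.
Otherwise $Gx \subset B$, so that all orbits of $G_x$ on $Gx$ are finite.
Choose $g_0, \dots, g_b \in G$ such that the points $g_i x$ are distinct,
and let $H$ be generated by $G_x$ and the $g_i$.
The $G_x$-orbits of the points of $Gx \cap \bigcup_i \su(g_i)$ form a finite set.
This set contains $x$, and is invariant under $G_x$ and under each $g_i$.
Thus $Hx$ is finite, with more than $b$ points.
Since $H \supset G_x$, each element of $G$ either preserves $Hx$ or maps it to a disjoint set.
A generator moves too few points to do the latter.
So $Hx = Gx$, which is absurd because $Gx$ is infinite.

By the claim, some generator maps $B$ to another class.
Its support contains both classes, so $2 \vert B \vert \le b$.
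\end{proof}

\begin{defn}
The classes of $\sim$ are the \textbf{bundles} of $G$.
For distinct bundles $B_0, B_1, B_2$, a \textbf{rotation} of type $(B_0,B_1,B_2)$
is an element $c \in G$ of order $3$, with support $B_0 \cup B_1 \cup B_2$,
such that $cB_0 = B_1$ and $cB_1 = B_2$.
\end{defn}

As bundles are finite subsets of $X_\infty$, every bundle has infinitely many images under $G$.

\begin{lem}
\label{lem:rotations}
\begin{enumerate}[label=(\roman*),itemsep=.3em]
\item
Let $B$ be a bundle, $g \in G$ with $gB \ne B$, and $E$ a finite subset of $X$.
There are a bundle $B'$ disjoint from $E$
and a rotation of type $(B, gB, B')$ that agrees with $g$ on $B$.
\item
For any three distinct bundles $B_0, B_1, B_2$ in the same $G$-orbit,
there is a rotation of type $(B_0,B_1,B_2)$.
\item
Let $B_1, \dots, B_r$ be distinct bundles, and let $g_1, \dots, g_r \in G$
be such that $g_1B_1, \dots, g_rB_r$ are distinct.
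There is $h \in G$, with $\su(h) \subset X_\infty$, that agrees with $g_i$ on $B_i$ for every $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $\su(g) = Z \sqcup B \sqcup Y$, where $Z = \su(g) \smallsetminus X_\infty$.
Fix $x \in B$. The $G_x$-orbits of the points of $Z \cup B$ are finite,
and those of the points of $Y$ are infinite.
So the pointwise stabilizer $H$ of $Z \cup B$ has finite index in $G_x$,
and the points of $Y$ have infinite $H$-orbits.
By Lemma \ref{lem:separation}, there is $u \in H$ such that $uY$ is disjoint from $\su(g) \cup E$.

The set $Z$ is $g$-invariant, so $g = g_0 g_1$ with $\su(g_0) = Z$ and $\su(g_1) = B \cup Y$.
Then $ugu^{-1} = g_0 g_2$, where $g_2 = u g_1 u^{-1}$ has support $B \cup uY$.
The permutation $g_0$ commutes with $g_1$ and $g_2$.
The supports of $g_1$ and $g_2$ meet exactly in $B$,
and we have $g_1 B \subset Y$ and $g_2 B \subset uY$.
By Lemma \ref{lem:commutator},
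$$
[g, ugu^{-1}] \, = \, [g_1,g_2] \, = \, \prod_{y \in B} (y, \, gy, \, ugy) .
$$
This element of $G$ is the required rotation, with $B' = ugB$.

(ii) By (i), there are a rotation $c$ of type $(B_0,B_1,B')$ with $B' \ne B_2$,
and a rotation $c'$ of type $(B',B_2,B'')$ with $B'' \ne B_0, B_1$.
Then $c'c\,c'^{-1}$ is a rotation of type $(B_0,B_1,B_2)$.

(iii) Choose $h_1, \dots, h_r \in G$ such that the bundles $h_iB_i$ are distinct from each other,
and from all the $B_j$ and $g_jB_j$.
Applying (i) repeatedly, we find pairwise disjoint rotations $c_1, \dots, c_r$
such that $c_i$ agrees with $h_i$ on $B_i$.
In the same way, we find pairwise disjoint rotations $c'_1, \dots, c'_r$
such that $c'_i$ agrees with $g_ih_i^{-1}$ on $h_iB_i$.
Take $h = c'_1 \cdots c'_r \, c_1 \cdots c_r$.
\end{proof}

\begin{lem}
\label{lem:count}
Assume moreover that $G$ has finitely many orbits of size at least $2$.
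There is a constant $A_0$ such that, for all $N \ge 1$,
the elements $g \in G$ with $\vert \su(g) \vert \le N$
lie in at most $e^{A_0 \sqrt N}$ conjugacy classes of $G$.
\end{lem}

\begin{proof}
The union $X_0$ of the finite orbits of size at least $2$ is finite.
There are finitely many orbits of bundles; let $B^1, \dots, B^t$ represent them.
Call \emph{colour} a pair $(j,f)$, where $f$ is a permutation of $B^j$.
Let $M$ be the number of colours.

For $g \in G$, the bundles that meet $\su(g)$ are permuted by $g$,
and there are at most $\vert \su(g) \vert$ of them.
For each orbit of $\langle g \rangle$ on these bundles, of size $\ell \ge 1$,
choose $j$ and $u \in G$ such that $uB^j$ belongs to the orbit.
Record a part of size $\ell$ and colour $(j,f)$,
where $f$ is the restriction of $u^{-1} g^\ell u$ to $B^j$.
This gives a coloured partition of weight at most $\vert \su(g) \vert$.

Suppose that $g$ and $g'$ agree on $X_0$ and give the same coloured partition.
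Match their parts, and write $u$ and $u'$ for the elements chosen for two matching parts.
By Lemma \ref{lem:rotations}(iii), there is $h \in G$, trivial on $X_0$,
such that for every part
$$
h(g^i u y) \, = \, g'^{\,i} u' y \qquad (0 \le i < \ell, \ y \in B^j) .
$$
The equality $hg = g'h$ holds at $g^i u y$.
This is clear for $i < \ell-1$, and for $i = \ell-1$ both sides give $u'fy$.
It holds on $X_0$ too.
The points just considered include $\su(g)$, and their images under $h$ include $\su(g')$.
Hence $hgh^{-1} = g'$.

The number of classes to be counted is therefore at most
$\vert X_0 \vert ! \, \big( (N+1)p(N) \big)^M$, and the lemma follows from (\ref{HR}).
\end{proof}

\section{\textbf{Proof of Proposition \ref{prop:chain} and Theorem \ref{thm:general}}}
\label{sec:general}

Lemma \ref{lem:rotations} provides many rotations, but no bound on their word lengths.
We obtain such a bound after passing to a suitable limit of the generating set.
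We assume, as we may, that generating sets are closed under inversion.

\subsection{Limits of a set of permutations}
Let $S$ be a set of permutations of $X$, each moving at most $b$ points.
A set $S'$ of permutations of a set $X'$ is a \textbf{limit} of $S$ if,
for every finite list $s'_1, \dots, s'_t \in S'$, there are $s_1, \dots, s_t \in S$ and a bijection
$$
\varphi : \bigcup_{i} \su(s'_i) \longrightarrow \bigcup_i \su(s_i)
\qquad \text{with} \quad \varphi s'_i = s_i \varphi \ \text{ for all } i .
$$
The set $S$ is a limit of itself, and a limit of a limit is a limit.
The elements of a limit move at most $b$ points,
so Section \ref{sec:bundles} applies to the group that they generate.

Ultrapowers are examples of limits.
Fix a non-principal ultrafilter on $\N$; the words ``almost all'' refer to it.
Let $X^*$ be the set of sequences in $X$, up to equality for almost all indices.
A sequence $(g_n)$ of permutations of $X$ defines a permutation $[g_n]$ of $X^*$.
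A sequence $(E_n)$ of subsets of $X$ defines a subset $[E_n]$ of $X^*$,
which has $m$ points if almost all the $E_n$ have $m$ points.
We have $\su([g_n]) = [\su(g_n)]$.

Let $S^*$ consist of the permutations $[s_n]$ with $s_n \in S$.
Given $[s^1_n], \dots, [s^t_n] \in S^*$, number the points of $\bigcup_i \su(s^i_n)$ for each $n$.
There are at most $bt$ such points.
So their number, and the action of $s^1_n, \dots, s^t_n$ on the numbered points,
are the same for almost all $n$.
The list $[s^1_n], \dots, [s^t_n]$ acts in this same way on the union of its supports.
Thus $S^*$ is a limit of $S$.
Note also that the elements of $S^*$-length at most $l$ are the $[g_n]$
with all $g_n$ of $S$-length at most $l$.

\subsection{Proof of Proposition \ref{prop:chain}}
Let $b$ bound the sizes of the supports of the elements of $S$.
Consider all limits of $S$, and all bundles of the groups that they generate.
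There is at least one such bundle, since $G$ has an infinite orbit.
By Lemma \ref{lem:bundles}, their sizes are at most $b/2$.
Let $m$ be the \emph{largest} of these sizes.
Choose a limit $S'$, generating a group $G'$, and a bundle of $G'$ with $m$ points.

Let $\mathcal B$ be the $G'$-orbit of this bundle.
Join $B$ and $sB$ by an edge for all $B \in \mathcal B$ and $s \in S'$.
This makes $\mathcal B$ an infinite connected graph.
Call a triple $(B_0,B_1,B_2)$ of distinct vertices \emph{close}
if $B_0$ and $B_2$ are at distance at most $2$ from $B_1$.

\medskip

\emph{Claim. There is an integer $K$ such that every close triple
is the type of a rotation of $S'$-length at most $K$.}

\medskip

Suppose not. For each $n$, choose a close triple $(B_0^n, B_1^n, B_2^n)$
that is not the type of any rotation of length at most $n$.
Let $G^*$ be the group generated by the ultrapower of $S'$, and set $B_i^* = [B_i^n]$.
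These are three disjoint sets of $m$ points.
As the triples are close, they are images of each other under $G^*$.

We check that $B_0^*$ is a bundle of $G^*$.
Every element of $G^*$ has the form $[g_n]$ with $g_n \in G'$,
so it maps $B_0^*$ either to itself or to a disjoint set.
For every $l$, each ball of radius $l$ in $\mathcal B$ has at least $l+1$ vertices.
Hence there are $g_{n,0}, \dots, g_{n,l} \in G'$, of length at most $l$,
such that the bundles $g_{n,i}B_0^n$ are distinct.
Then the $l+1$ sets $[g_{n,i}]B_0^*$ are pairwise disjoint.
It follows that the points of $B_0^*$ have infinite $G^*$-orbits.
For $x \in B_0^*$, the stabilizer $G^*_x$ preserves the finite set $B_0^*$.
So $B_0^*$ is contained in the bundle of $x$.
The ultrapower of $S'$ is a limit of $S$, so this bundle has at most $m$ points, by the choice of $m$.
It is therefore equal to $B_0^*$.

Now Lemma \ref{lem:rotations}(ii) gives a rotation $[c_n] \in G^*$ of type $(B_0^*,B_1^*,B_2^*)$,
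with all $c_n$ of $S'$-length at most some integer $l$.
For almost all $n$, the element $c_n$ is a rotation of type $(B_0^n,B_1^n,B_2^n)$.
Taking such an $n$ with $n \ge l$, we reach a contradiction. The claim is proved.

\medskip

By K\"onig's lemma, $\mathcal B$ contains an infinite path or a vertex with infinitely many neighbours.
In either case there is a sequence $B_0, B_1, B_2, \dots$ of distinct vertices
in which consecutive terms are at distance at most $2$.
For $i \ge 1$, let $c_i$ be a rotation of type $(B_{2i-2}, B_{2i-1}, B_{2i})$ and of length at most $K$.
Write $B_0 = \{x_{1,0}, \dots, x_{m,0}\}$, and define inductively
$$
x_{r,2i-1} = c_i \, x_{r,2i-2}, \qquad x_{r,2i} = c_i^2 \, x_{r,2i-2} .
$$
These points are distinct, and the $c_i$ have the form required in the proposition.

Finally, words of length at most $K$ for $c_1, \dots, c_N$ involve finitely many elements of $S'$.
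As $S'$ is a limit of $S$, these elements can be replaced by elements of $S$.
The bijection $\varphi$ then carries the whole configuration into $X$. \qed

\subsection{Proof of Theorem \ref{thm:general}}
Since $\gamma(1)$ is finite, $S$ is contained in finitely many conjugacy classes.
Hence the generators move at most $b$ points each, for some $b \ge 3$,
and their supports lie in finitely many orbits.
So $G$ has finitely many orbits of size at least $2$.
One of them is infinite, because $G$ is infinite.

\medskip

(i) We have $\vert \su(g) \vert \le b \, \kappa(g)$ for all $g \in G$.
The upper bound thus follows from Lemma \ref{lem:count}.

Let $m$, $K$ and $c_1, \dots, c_N$ be as in Proposition \ref{prop:chain}, with $N$ as large as needed.
The product $c_{i+1} c_{i+2} \cdots c_{i+l}$ consists of $m$ cycles of length $2l+1$.
Given a partition $\lambda = (\lambda_1, \dots, \lambda_k)$ of weight $\vert \lambda \vert$,
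multiply such products for $l = \lambda_1, \dots, \lambda_k$,
leaving out one index between consecutive runs so that they are disjoint.
We obtain an element $g_\lambda \in G$ that has $m$ cycles of length $2\lambda_j+1$ for each $j$,
and no other cycle, with
$$
\kappa(g_\lambda) \, \le \, K \vert \lambda \vert .
$$
Different partitions give different cycle types.
So $\beta(n) \ge p(\lfloor n/K \rfloor)$, and the lower bound follows from (\ref{HR}).

\medskip

(ii) Set $K' = 1$ if $S$ contains infinitely many pairwise disjoint elements, and $K' = K$ otherwise.
Every finite subset of $X$ is disjoint from the support of some $t \ne 1$ in $G$
with $\ell_{G,S}(t) \le K'$ and with all cycles of length at most $b$.
Indeed, take a generator in the first case, and one of $c_1, c_3, c_5, \dots$ in the second.

Let $\lambda$ be obtained from a partition of $\lfloor n/Kb \rfloor$ by multiplying all parts by $b$.
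Then $\kappa(g_\lambda) \le n$, and all cycles of $g_\lambda$ are longer than $b$.
Set $h_0 = g_\lambda$.
Given $h_i$, choose a conjugate $h'_i$ of minimal word length and an element $t$ as above disjoint from $h'_i$,
and set $h_{i+1} = h'_i t$.
Then $\kappa(h_{i+1}) \le \kappa(h_i) + K'$.
Moreover $\kappa(h_i) \to \infty$, because the supports grow.
So some $h_i$ satisfies $n \le \kappa(h_i) \le n + K' - 1$.
Its cycles of length greater than $b$ determine $\lambda$. Hence
$$
\gamma(n) + \cdots + \gamma(n+K'-1) \, \ge \, p(\lfloor n/Kb \rfloor) ,
$$
which gives (ii), after decreasing $a$ if necessary.

\medskip

(iii) The claims on $\widetilde H_{G,S}$ and on the radius of convergence follow from (i) and (ii).
By the P\'olya--Carlson theorem \cite{Carl}, a power series with integer coefficients
and radius of convergence $1$ is either rational or has the unit circle as natural boundary.
In the rational case the coefficients grow at most polynomially, which (i) excludes. \qed

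\section{\textbf{A generating set with oscillating conjugacy growth}}
\label{sec:osc}

This section contains the proof of Proposition \ref{prop:osc}.

\subsection{The generating set}
Let $X$ consist of the symbols $i^+$ and $i^-$, for $i \in \N$.
We call $i$ the \textbf{level} of $i^\pm$, and we denote by $\sigma$ the involution of $X$ that changes all signs.
For $i \in \N$, and for an interval of integers $J = [u,v]$ of length $v-u \ge 2$, set
$$
t = (0^+, 1^-), \qquad
s_i = \big(i^+, (i+1)^+\big)\big(i^-, (i+1)^-\big), \qquad
r_J = (u^+, v^-)(u^-, v^+) .
$$
The $s_i$ and the $r_J$ commute with $\sigma$.

We choose pairwise disjoint intervals in stages $j = 1, 2, \dots$, starting with $k_1 = 1$.
At stage $j$, we choose $k_j$ intervals, one of each length $k_j+1, \dots, 2k_j$.
Let $M_j \ge 2$ be their largest endpoint, and set $n_j = M_j^3$.
For the next stage we set $k_{j+1} = n_j$,
and we place the intervals in $[M_j + n_j + 1, \infty)$.

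Let $S$ consist of $t$, all the $s_i$, and the $r_J$ for the chosen intervals $J$.
Conjugating $t$ by products of the $s_i$, we obtain all the transpositions $(i^+, i'^-)$ with $i \ne i'$.
They form a connected graph, so $S$ generates $\Sy(X)$.

\subsection{Lower bounds}
The product $s_u s_{u+1} \cdots s_{v-1}$ consists of two cycles of length $v-u+1$.
Using disjoint segments, we can realize with $\vert \lambda \vert$ generators
the class that has two cycles of length $\lambda_i+1$ for each part of a partition $\lambda$.
This can be done above any given level. In particular
\begin{equation}
\label{eq:low}
\beta(n) \, \ge \, p(n) \quad \text{for all } n .
\end{equation}

For $J = [u,v]$, we have
$$
r_J \, s_u s_{u+1} \cdots s_{v-1} \, = \,
\big(u^+, \dots, (v-1)^+, u^-, \dots, (v-1)^-\big) \, (v^+, v^-) .
$$
This is a \emph{single} cycle of length $2(v-u) \ge 4$, together with a transposition.
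Let $k = k_j$. Multiply these elements for the intervals $J$ in any subset of those of stage $j$.
This uses at most $k(2k+1) \le 3k^2$ generators.
Then add, above level $M_j$, the pairs of cycles associated with any partition $\lambda$ of $97k^2$.
The cycle lengths greater than $2$ that occur an odd number of times determine the subset,
and the cycle type then determines $\lambda$.
Hence $\beta(100k^2) \ge 2^k p(97k^2)$, and
$$
\limsup_{n \to \infty} \frac{\log \beta(n)}{\sqrt n}
\, \ge \, \frac{\log 2 + c_0 \sqrt{97}}{10} \, > \, c_0 + 0.03 .
$$

\subsection{Upper bounds}

\begin{lem}
\label{lem:odd}
If $\kappa(g) \le n_j$, then fewer than $5M_j$ cycle lengths occur an odd number of times in $g$.
\end{lem}

\begin{proof}
Write $M = M_j$ and $n = n_j = M^3$.
We may assume that $g = z_l \cdots z_1$, with $z_i \in S$ and $l \le n$.
The \emph{track} of a cycle $c$ of $g$ is the closed walk followed by a point of $c$
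when we apply $z_1, \dots, z_l$ in turn, and repeat this as many times as the length of $c$.
A \emph{move} is a step at which the point changes.
Each letter moves at most four points, so all the tracks together contain at most $4n$ moves.
Call a cycle \emph{high} if its track stays at levels greater than $M$, and \emph{low} otherwise.

\emph{High cycles come in pairs of equal lengths.}
The letter $t$ fixes all points of level greater than $M$, and the other letters commute with $\sigma$.
So, if $c$ is a high cycle of $g$, then $\sigma c \sigma$ is one too.
Suppose that $\sigma c \sigma = c$.
Then some part of the track of $c$ leads from a point $x$ to $\sigma x$.
This part changes sign an odd number of times.
It therefore contains an odd number of moves by some $r_J$,
and the interval $J = [u,v]$ belongs to a stage later than $j$.
It returns to its initial level, so it crosses the gap between levels $i$ and $i+1$ an even number of times.
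For $u \le i < v$, only $r_J$ and $s_i$ can cross this gap above level $M$.
Thus all of $s_u, \dots, s_{v-1}$ occur in the word.
This is impossible, since $v-u > n$.

\emph{Low cycles have few different lengths.}
Take $k$ low cycles of different lengths.
Order them so that the highest levels reached by their tracks satisfy $R_1 \le \cdots \le R_k$.
The first $i$ cycles contain at least $2 + \cdots + (i+1) \ge i^2/2$ points,
all of level at most $R_i$. Hence $R_i \ge i^2/4 - 1$.

For $M \le i \le M+n$, the gap between levels $i$ and $i+1$ is crossed only by $s_i$.
As the word has at most $n$ letters, no low track goes above level $M+n$.
So the track of the $i$-th cycle contains at least $R_i - M$ moves. Summing over $i$, we obtain
$$
\frac{k^3}{12} \, \le \, 4n + k(M+1) \, \le \, 4M^3 + 2kM .
$$
If we had $k \ge 5M \ge 10$, this would give $k/12 \le 4k/125 + 2/5$, that is $k < 8$.
Hence $k < 5M$.

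A length that occurs an odd number of times is the length of a low cycle, and the lemma follows.
\end{proof}

Keep the notation $M = M_j$ and $n = n_j$, and let $\kappa(g) \le n$.
Then $\vert \su(g) \vert \le 4n$ and $L(g) \le 2n$.
By Lemma \ref{lem:odd}, there are at most $(4n)^{5M}$ possibilities
for the set of lengths that occur an odd number of times.
Remove one cycle of each such length.
The remaining cycles come in pairs, and are described by a partition of weight at most $n$. Therefore
$$
\beta(n) \, \le \, (4n)^{5n^{1/3}} (n+1) \, p(n) \qquad \text{for } n = n_1, n_2, \dots
$$
Together with (\ref{eq:low}) and (\ref{HR}), this completes the proof of Claim (i).

For Claim (ii), let $g$ have one cycle of each length $2, 3, \dots, 5M_j+1$.
Then $\vert \su(g) \vert \le 18M_j^2$, and Lemma \ref{lem:odd} gives
$\kappa(g) > M_j^3 \ge \frac{1}{100} \vert \su(g) \vert^{3/2}$. \qed

\appendix

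\section{\textbf{Three classical lemmas on permutations}}
\label{app:lemmas}

The first lemma expresses that a connected branched covering has non-negative genus,
and goes back to Hurwitz \cite{Hurw}. The same count is used in \cite[Lemma 2]{Smol}.

\begin{lem}
\label{lem:hurwitz}
Let $t_1, \dots, t_M$ be transpositions of a finite set $V$ that form a connected graph on $V$.
If $t_1 \cdots t_M$ has $o$ orbits on $V$, fixed points included,
then $M \ge \vert V \vert + o - 2$.
\end{lem}

\begin{proof}
Multiply the factors one at a time. Each of them either merges two orbits or splits one.
If $t_i$ joins two components of the graph formed by $t_1, \dots, t_{i-1}$, it merges two orbits.
So there are at least $\vert V \vert - 1$ merges.
The number of merges exceeds the number of splits by $\vert V \vert - o$.
Hence there are at least $o-1$ splits.
\end{proof}

The second lemma is a form of the commutator argument of Jordan and Bochert;
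see \cite[Section 3.3]{DiMo}. We write $[g,h] = ghg^{-1}h^{-1}$.

\begin{lem}
\label{lem:commutator}
Let $g,h$ be finitary permutations and $B = \su(g) \cap \su(h)$.
If $gB$ and $hB$ are disjoint from $B$, then $[g,h] = \prod_{x \in B} (x, gx, hx)$.
\end{lem}

\begin{proof}
For $x \in B$, the points $g^{\pm1}x$ are fixed by $h$, and the points $h^{\pm1}x$ are fixed by $g$.
Hence $[g,h]$ maps $x$ to $gx$, $gx$ to $hx$, and $hx$ to $x$.
If $y \in \su(g) \smallsetminus (B \cup gB)$, then $h$ fixes $y$ and $g^{-1}y$, so $[g,h]$ fixes $y$.
If $y \in \su(h) \smallsetminus (B \cup hB)$, then $g$ fixes $y$ and $h^{-1}y$, with the same conclusion.
\end{proof}

The third is the separation lemma of P.~M.~Neumann \cite{Neum76}.

\begin{lem}
\label{lem:separation}
Let a group $H$ act on a set, and let $Y, E$ be finite subsets.
If every point of $Y$ has an infinite orbit, there is $u \in H$ with $uY \cap E = \emptyset$.
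\end{lem}

\begin{proof}
Otherwise $H$ is covered by finitely many cosets of the stabilizers $H_y$, for $y \in Y$.
In any covering of a group by finitely many cosets, one of the subgroups has finite index
(B.~H.~Neumann \cite{Neum54}). This contradicts the hypothesis.
\end{proof}

\section{\textbf{Reminder on partitions}}
\label{app:partitions}

For $s \ge 1$, the partitions with exactly $r$ parts, all at least $s$,
have generating series $q^{sr}/(q)_r$. Summing over $r$ gives Euler's identity
\begin{equation}
\tag{E}\label{Euler}
\sum_{r \ge 0} \frac{q^{sr}}{(q)_r} \, = \, \prod_{j \ge s} \frac{1}{1-q^j} \, = \, (q)_{s-1} P(q) .
\end{equation}

Hardy and Ramanujan \cite{HaRa} proved that, for every $\theta > c_0/2$,
$$
p(n) = f(n) + O\big(e^{\theta \sqrt n}\big), \quad \text{where} \quad
f(x) = \frac{1}{2\pi\sqrt2} \, \frac{d}{dx} \bigg( \frac{e^{c_0\sqrt{x-1/24}}}{\sqrt{x-1/24}} \bigg) .
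$$
In particular
\begin{equation}
\tag{HR}\label{HR}
p(n) \, \sim \, \frac{e^{c_0 \sqrt n}}{4\sqrt3 \, n} .
\end{equation}
We have $f''(x) \sim c_0^2 f(x)/4x = \pi^2 f(x)/6x$,
and $f(x+O(1)) \sim f(x)$.
By the mean value theorem for second differences, it follows that, for each fixed $j \in \Z$,
\begin{equation}
\tag{$\Delta^2$}\label{Diff}
p(n-j) - 2p(n-j-1) + p(n-j-2) \, \sim \, \frac{\pi^2}{6n} \, p(n) .
\end{equation}

\end{document}
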